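\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{The degree gap for Fano manifolds with semistable tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
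\maketitle

\section{Introduction}

The anticanonical degree of $\bP^n$ is $(n+1)^n$, and that of a smooth quadric $Q_n\subset\bP^{n+1}$ is $2n^n$. We show that these are the two largest degrees of Fano $n$-folds with Picard number one and semistable tangent bundle, and that each of them determines the manifold. Semistability always means slope semistability.

It has long been expected that $(-K_X)^n\le (n+1)^n$ for every Fano $n$-fold with Picard number one. When $T_X$ is semistable, Ran and Clemens proved the bound $(2n)^n$ (see \cite{RC}), and Lyu and Zhang recently obtained the sharp bound $(n+1)^n$ (see \cite{LZ}). The problem of the second largest degree has been solved for K-semistable Fano manifolds. Their degree is at most $(n+1)^n$ by a theorem of Fujita (see \cite{Fuj18}). Li and Miao proved that it is at most $2n^n$ unless $X\simeq \bP^n$, as conjectured by Andreasson and Berman (see \cite{AB}, \cite{LM}, and also \cite{LMZ}). They apply K-semistability to a weighted blow-up of a rational curve, a step which is not available if one only knows that $T_X$ is semistable.

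Our first result establishes the gap under this weaker hypothesis.

\begin{thma}
Let $X$ be a Fano manifold of dimension $n$ and Picard number one whose tangent bundle is semistable. If $(-K_X)^n\ge 2n^n$, then $X\simeq\bP^n$ or $X\simeq Q_n$.
\end{thma}

It is deduced from the following statement, in which the Picard number is arbitrary. Varieties of minimal rational tangents are recalled in \S\ref{tools}.

\begin{thmb}
Let $X$ be a Fano manifold of dimension $n$ whose tangent bundle is semistable with respect to some ample divisor. If $(-K_X)^n\ge 2n^n$, then for every minimal dominating family of rational curves on $X$, the variety of minimal rational tangents at a general point has degree at most two.
\end{thmb}

The tangent bundle of a K-semistable Fano manifold is semistable (see \cite{Tia} and \cite{Li}), so Theorem A contains the Picard number one case of the theorem of Li and Miao. The converse implication fails, for instance for the del Pezzo fourfold of degree five (see \cite{Fuj17} and \cite{PW}). Semistability is automatic when the Picard number is one and either $n\le 6$ or the index is one, and Theorem A is then unconditional (see Corollary \ref{cor:unconditional}). It is not automatic in general (see \cite{Kan}), and we prove nothing about manifolds with unstable tangent bundle.

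\medskip

The proof takes place at a general point $x$ of $X$. Semistability of the symmetric powers of $T_X$ shows that the average order of vanishing at $x$ of the sections of $-mK_X$ is at most $mn$ (Lemma \ref{lemma:average}). Uses of semistability to control jets go back to \cite{RC} and \cite{LZ}, and the passage from such an average to a bound on the degree is modelled on \cite{Fuj18} and \cite{LM}. The initial form of a section of high order is very singular along the variety of minimal rational tangents $\cC_x$ (Lemma \ref{lemma:free}). If $\deg(\cC_x)\ge 3$, there are few such forms (Lemma \ref{lemma:forms}), and the ratio $(-K_X)^n/(n+1)^n$ is bounded by the probability of an event involving $n+1$ random points on a segment. Estimating this probability, and treating two boundary cases directly, we obtain $(-K_X)^n<2n^n$. This gives Theorem B. Finally, when the Picard number is one, only $\bP^n$ and $Q_n$ satisfy $\deg(\cC_x)\le 2$ (Proposition \ref{prop:degree_two}).

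\medskip

All varieties are defined over $\bC$.

\section{Proofs}

\subsection{Forms with prescribed multiplicities}
We begin by counting the forms that are singular along a subvariety of degree at least three.

\begin{notation}
We write $\bN=\{0,1,2,\dots\}$, $t_+=\max(t,0)$, and $|a|=a_1+\cdots+a_n$ for $a\in\bR_{\ge0}^n$. Given integers $2\le d\le n$, we set
$$R_{n,d}:=\Big\{a\in\bR_{\ge 0}^n\ \Big|\ a_1+\cdots+a_{d-1}+\tfrac23a_d\le d\Big\}.$$
\end{notation}

\begin{lemma}\label{lemma:forms}
Let $2\le d\le n$, and let $C\subset\bP^{n-1}$ be a reduced closed subscheme of pure dimension $d-2$ and degree at least $3$. Let $k\ge 0$ and $c$ be integers, and let $A(C,k,c)$ be the space of forms of degree $k$ having multiplicity at least $k-c$ at every point of $C$. Then
$$\dim A(C,k,c)\le \#\Big\{a\in\bN^n\ \Big|\ |a|=k \text{ and } a_1+\cdots+a_{d-1}+\tfrac23a_d\le c\Big\}.$$
\end{lemma}

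\begin{proof}
Both sides vanish if $c<0$, so let $c\ge 0$. We use induction on $d$.

Suppose that $d=2$. We may replace $C$ with three of its points. Triples of non-collinear points form a single orbit under the projective linear group, and the closure of this orbit contains the triples of distinct collinear points. By upper semicontinuity, it is therefore enough to treat three distinct points on the line $z_3=\cdots=z_n=0$. Write a form of degree $k$ as
$$\sigma=\sum_{a_3,\dots,a_n}\sigma_{a_3,\dots,a_n}(z_1,z_2)\,z_3^{a_3}\cdots z_n^{a_n}.$$
The binary form $\sigma_{a_3,\dots,a_n}$ has degree $j:=k-a_3-\cdots-a_n$. If $\sigma\in A(C,k,c)$, it vanishes to order at least $j-c$ at each of the three points, so it lies in a vector space of dimension $\big(j+1-3(j-c)_+\big)_+$. This is the number of pairs $(a_1,a_2)\in\bN^2$ with $a_1+a_2=j$ and $a_2\ge 3(j-c)$. The last inequality is equivalent to $a_1+\frac23a_2\le c$, and the case $d=2$ follows.

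Suppose that $d\ge 3$. Choose coordinates so that the hyperplane $z_1=0$ is general. It contains no component of $C$, and meets $C$ in a reduced scheme $C'$ of pure dimension $d-3$ and of the same degree. If $z_1^{a_1}\sigma'\in A(C,k,c)$, then $\sigma'$ has multiplicity at least $k-c$ on a dense subset of $C$, hence on all of $C$. Its restriction to the hyperplane thus belongs to $A(C',k-a_1,c-a_1)$. Filtering by the order of divisibility by $z_1$, we get
$$\dim A(C,k,c)\le\sum_{a_1=0}^k\dim A(C',k-a_1,c-a_1),$$
and the induction hypothesis gives the result.
\end{proof}

\subsection{An integral estimate}
The count above will bound the degree of $X$ by an integral over $R_{n,d}$. We estimate that integral here.

For positive integers $d$ and $s$, set $N:=d+s$, and let $S$ be the number of successes in $N$ independent trials, each with probability of success $d/N$. We put
$$q(d,s):=\Prob(S\ge d),\qquad b(d,s):=\Prob(S=d)=\binom{N}{d}\frac{d^ds^s}{N^N},$$
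$$\beta_j:=\frac{j^je^{-j}}{j!},\qquad J_d:=\int_0^{d/2}\Big(1-\frac{2y}{d}\Big)^{d-1}e^{-y}\,dy.$$

\begin{lemma}\label{lemma:binomial}
The following hold.
\begin{enumerate}
\item The numbers $q(d,s)$ and $b(d,s)$ are non-increasing in $d$ and in $s$.
\item If $1\le k\le\min(d,s)$, then $b(d,s)\le\beta_k\,(1+k/N)$.
\item The sequence $(J_d)$ is non-increasing, with $J_2=e^{-1}<0.368$ and $J_4=\frac14+\frac34e^{-2}<0.352$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following inequality of Hoeffding \cite[Theorem 4]{Hoe}. Let $S'$ be the number of successes in $M$ independent trials with arbitrary probabilities of success, and let $\lambda$ be its mean. For any integer $c$ with $0\le c\le\lambda-1$, the probability $\Prob(S'\le c)$ is at most its value when all the trials have probability $\lambda/M$. Adding to our $N$ trials one that never succeeds gives $q(d,s)\ge q(d,s+1)$. Adding one that always succeeds gives $q(d,s)\ge q(d+1,s)$.

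Next, $b(d,s)=\beta_d\beta_s/\beta_N$, and the ratio $\beta_{j+1}/\beta_j=e^{-1}(1+1/j)^j$ increases with $j$. This proves the rest of (1), and shows that $\beta_d\beta_s\le\beta_k\beta_{N-k}$ for $k\le\min(d,s)$. Since $(1+1/j)^{j+1/2}>e$, the sequence $\sqrt j\,\beta_j$ is increasing. Hence
$$b(d,s)\le\beta_k\,(1-k/N)^{-1/2}\le\beta_k\,(1+k/N),$$
the last inequality holding because $k/N\le 1/2$. This is (2).

Integration by parts gives $2J_d=1-\int_0^\infty(1-2y/d)_+^d\,e^{-y}\,dy$, and $(1-2y/d)_+^d$ is non-decreasing in $d$. The values of $J_2$ and $J_4$ are obtained by direct integration.
\end{proof}

\begin{prop}\label{prop:integral}
Let $2\le d\le n-1$. There exists a real number $\tau>n$ such that
$$I(\tau):=\frac{n!}{\tau-n}\int_{R_{n,d}}(\tau-|a|)_+\,da<2n^n.$$
\end{prop}

\begin{proof}
Suppose first that $d=n-1$, so that $n\ge 3$. We take $\tau=n+2$. We have $R_{n,d}=\Delta\times\bR_{\ge0}$, where $\Delta\subset\bR^d$ is a simplex of volume $\frac32\,d^d/d!$. Set $\ell:=d-a_1-\cdots-a_d$. Integrating in $a_n$, we find
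$$I(n+2)\le\frac{n!}{4}\int_\Delta(3+\ell)^2.$$
The values $v_0,\dots,v_d$ of $\ell$ at the vertices of $\Delta$ are $d,0,\dots,0,-d/2$. The mean values of $\ell$ and $\ell^2$ on $\Delta$ are therefore
$$\frac{\sum v_i}{d+1}=\frac12-\frac1{2n}\qquad\text{and}\qquad
\frac{\sum v_i^2+(\sum v_i)^2}{(d+1)(d+2)}=\frac{3(n-1)^2}{2n(n+1)}\le\frac32-\frac3n.$$
It follows that $I(n+2)\le\frac38\,n\,d^d\big(\frac{27}{2}-\frac6n\big)$. From $(1+1/d)^{d+1/2}>e$ we get $(d/n)^d<e^{-1}\big(1+\frac1{2d}\big)$. Thus
$$\frac{I(n+2)}{n^n}<\frac{3}{8e}\Big(\frac{27}{2}-\frac6n\Big)\frac{2n-1}{2n-2}
=\frac{3}{8e}\Big(\frac{27}{2}+\frac{3n+12}{4n(n-1)}\Big)\le\frac{345}{64e}<2.$$

Suppose now that $d\le n-2$. Set $N:=n+1$ and $s:=N-d\ge 3$, and take $\tau=N$. The integral of $(N-|a|)_+$ over $R_{n,d}$ is the volume of the set of $(a,a_N)\in R_{n,d}\times\bR_{\ge0}$ with $|a|+a_N\le N$. In the coordinates $u_j:=a_1+\cdots+a_j$, this set is defined by
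$$0\le u_1\le\cdots\le u_N\le N\qquad\text{and}\qquad u_{d-1}+2u_d\le 3d.$$
Let $U_1\le\cdots\le U_N$ be $N$ independent uniform random points of $[0,N]$, arranged in increasing order. We obtain
$$I(N)=N^nP,\qquad\text{where}\quad P:=\Prob(U_{d-1}+2U_d\le 3d).$$
We have to prove that $P<\theta_n:=2(n/N)^n$. The sequence $(\theta_n)$ is decreasing. Moreover,
$$n\log(N/n)=1-\sum_{j\ge1}\frac{1}{j(j+1)N^j}<1-\frac1{2N},$$
so that
\begin{equation}\label{eq:theta}
\theta_n>\frac2e+\frac1{eN}>0.7357+\frac{0.36}{N}.
\end{equation}

The event $U_d\le d$ has probability $q(d,s)$, and it implies $U_{d-1}+2U_d\le 3d$. If instead $U_d=d+y$ with $y>0$, the condition says that the first $d-1$ points lie in $[0,d-2y]$, while the last $s$ points lie in an interval of length $s-y$. Hence
\begin{align*}
P&=q(d,s)+\frac{N!}{(d-1)!\,s!\,N^N}\int_0^{\min(d/2,s)}(d-2y)^{d-1}(s-y)^s\,dy\\
&=q(d,s)+b(d,s)\int_0^{\min(d/2,s)}\Big(1-\frac{2y}d\Big)^{d-1}\Big(1-\frac ys\Big)^s\,dy\\
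&\le q(d,s)+b(d,s)\,J_d.
\end{align*}
We bound the right-hand side by means of Lemma \ref{lemma:binomial} and the following values:
\begin{gather*}
q(2,3)=\frac{2072}{3125},\qquad b(2,3)=\frac{216}{625},\qquad q(3,3)=\frac{21}{32},\qquad \beta_2<0.271,\qquad\beta_3<0.225,\\
q(2,6)=1-\frac{11\cdot3^7}{4^8}<0.633,\qquad q(3,5)=1-\frac{397\cdot5^6}{8^8}<0.633.
\end{gather*}
If $n\le 6$, then
$$P\le q(2,3)+b(2,3)J_2<0.791<2\,(6/7)^6=\theta_6\le\theta_n.$$
If $n\ge 7$ and $d\le 3$, then either $d=2$ and $s\ge6$, or $d=3$ and $s\ge 5$. In both cases
$$P\le 0.633+\beta_2J_2\Big(1+\frac2N\Big)<0.733+\frac{0.2}{N}.$$
If $n\ge 7$ and $d\ge 4$, then
$$P\le q(3,3)+\beta_3J_4\Big(1+\frac3N\Big)<0.7355+\frac{0.24}{N}.$$
In the last two cases, $P<\theta_n$ by \eqref{eq:theta}.
\end{proof}

\subsection{Tools}\label{tools}
We recall what we need about rational curves; general references are \cite{Kol} and \cite{Hwa01}.

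Let $X$ be a Fano manifold of dimension $n$, and let $H$ be an irreducible component of the normalized space of rational curves on $X$, with universal family $U\to H$ and evaluation map $\eta:U\to X$. One calls $H$ a \emph{minimal dominating family} if $U_x:=\eta^{-1}(x)$ is non-empty and proper for general $x\in X$. A dominating family of smallest anticanonical degree is minimal. Let $H$ be a minimal dominating family, and let $d$ be the anticanonical degree of its members. Then $2\le d\le n+1$.

A morphism $f:\bP^1\to X$ is \emph{free} if $f^*T_X$ is nef. The map $\eta$ is smooth along every free member of $H$, and all members through a general point $x$ are free (see \cite[II.3.5.4 and II.3.11]{Kol}). Thus $U_x$ is smooth and projective of pure dimension $d-2$. Let $\bP(T_xX)$ be the space of lines in $T_xX$. By \cite[Theorems 3.3 and 3.4]{Keb}, the members of $H$ through $x$ are immersed at $x$, and taking tangent directions defines a finite morphism $U_x\to\bP(T_xX)$. Its reduced image $\cC_x$, which may be reducible, is the \emph{variety of minimal rational tangents} at $x$. By \cite[Theorem 1]{HM04}, the map $U_x\to\cC_x$ is the normalization.

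If a section $s$ of a line bundle vanishes to order exactly $k$ at $x$, its \emph{initial form} is the term of degree $k$ in its Taylor expansion. We view it as a form on $\bP(T_xX)$. The next lemma is a version of the multiplicity estimates of Nadel and Campana (see \cite{Nad} and \cite{Cam}).

\begin{lemma}\label{lemma:free}
Let $f:\bP^1\to X$ be a free morphism with $f(0)=x$ and $v:=f'(0)\neq0$. Let $\sL$ be a line bundle on $X$ and $s$ a nonzero section of $\sL$, of order $k$ at $x$. Then the initial form of $s$ has multiplicity at least $k-\deg(f^*\sL)$ at $[v]$.
\end{lemma}

\begin{proof}
Set $c:=\deg(f^*\sL)$ and $\mu:=\min_{t\in\bP^1}\ord_{f(t)}(s)$. The $\mu$-jet of $s$ defines a nonzero section of $f^*(S^\mu\Omega_X^1\otimes\sL)$. Since $f$ is free, this bundle is a sum of line bundles of degree at most $c$. In local coordinates centred at $x$, the components of the section are, up to constants, the functions $(\partial^\gamma s)\circ f$ with $|\gamma|=\mu$. They vanish to order at least $k-\mu$ at $0$. Therefore $\mu\ge k-c$.

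Let $\sigma$ be the initial form of $s$. For $|\gamma|<\mu$ we have
$$0=(\partial^\gamma s)(f(t))=t^{k-|\gamma|}(\partial^\gamma\sigma)(v)+O(t^{k-|\gamma|+1}).$$
Hence $\sigma$ has multiplicity at least $\mu$ at $[v]$.
\end{proof}

Semistability is used only through the following lemma (compare \cite{RC} and \cite{LZ}).

\begin{lemma}\label{lemma:average}
Let $X$ be a Fano manifold of dimension $n$ such that $T_X$ is semistable with respect to an ample divisor $A$. Fix $m\ge1$ and a general point $x\in X$. Let $g_k$ be the dimension of the space spanned by the initial forms of the sections of $-mK_X$ of order $k$ at $x$. Then
$$\sum_{k\ge0}g_k=h^0(X,-mK_X)\qquad\text{and}\qquad\sum_{k\ge0}k\,g_k\le mn\,h^0(X,-mK_X).$$
\end{lemma}

\begin{proof}
The equality is clear. Set $\sL:=\sO_X(-mK_X)$ and $\sE_0:=H^0(X,\sL)\otimes\sO_X$. For $k\ge0$, let $\sE_{k+1}$ be the kernel of the natural map from $\sE_0$ to the bundle of $k$-jets of $\sL$. Then $\sE_k=0$ for large $k$, and
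$$\sG_k:=\sE_k/\sE_{k+1}\subset S^k\Omega_X^1\otimes\sL.$$
Since $x$ is general, all the jet maps have their generic rank at $x$, so $\sG_k$ has rank $g_k$.

Tensor products of semistable bundles are semistable (see \cite[Theorem 3.1.4]{HL}). Hence $S^k\Omega_X^1\otimes\sL$ is semistable, of slope $(m-k/n)(-K_X)\cdot A^{n-1}$. As $\sE_0$ is trivial,
$$0=\sum_kc_1(\sG_k)\cdot A^{n-1}\le\big((-K_X)\cdot A^{n-1}\big)\sum_kg_k\Big(m-\frac kn\Big),$$
which is the required inequality.
\end{proof}

\subsection{Fano manifolds of large degree}
We first identify the manifolds whose variety of minimal rational tangents has small degree. Once the reducible case is excluded, this is a consequence of the work of Hwang and Mok.

\begin{prop}\label{prop:degree_two}
Let $X$ be a Fano manifold of dimension $n$ and Picard number one, and let $H$ be a dominating family of rational curves of smallest anticanonical degree. If $\deg(\cC_x)\le2$ for general $x\in X$, then $X\simeq\bP^n$ or $X\simeq Q_n$.
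\end{prop}

\begin{proof}
We claim that $\cC_x$ is irreducible. Otherwise it has exactly two components, and so has its normalization $U_x$. The algebraic closure $K$ of $\bC(X)$ in $\bC(U)$ is then a quadratic extension of $\bC(X)$. Since $X$ is smooth and simply connected, the normalization of $X$ in $K$ is branched along a nonzero divisor $B$. This divisor is ample, so a free member of $H$ meets it. We thus find a point $u\in U$ at which $\eta$ is smooth and such that $y:=\eta(u)\in B$. The ring $\sO_{X,y}$ is factorial, so $K=\bC(X)(\sqrt\varphi)$ for some square-free $\varphi\in\sO_{X,y}$. The function $\varphi$ is not a unit, because $y\in B$. As $\eta$ is smooth at $u$, the divisor of $\eta^*\varphi$ is reduced and nonzero near $u$. This is absurd, since $\eta^*\varphi$ is a square in $\bC(U)$. The claim is proved.

Let $\bP(W_x)$ be the linear span of $\cC_x$. Then either $\cC_x=\bP(W_x)$, or $\cC_x$ is an irreducible quadric hypersurface in $\bP(W_x)$ and $\dim W_x\ge3$. An irreducible quadric is normal, so in the second case $\cC_x\simeq U_x$ is smooth. The spaces $W_x$ define a distribution $\sW$ on a dense open subset of $X$. We use two results of Hwang and Mok (see \cite{HM98} and \cite[\S2]{Hwa01}).
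\begin{enumerate}
\item The map $\wedge^2W_x\to T_xX/W_x$ induced by the Lie bracket kills $v\wedge w$ whenever $v$ is a smooth point of the affine cone over $\cC_x$ and $w$ is tangent to this cone at $v$.
\item Since $X$ has Picard number one, if $\sW$ is integrable then $W_x=T_xX$.
\end{enumerate}

The bivectors in (1) span $\wedge^2W_x$. This is clear if $\cC_x=\bP(W_x)$. In the other case, let $\langle\cdot,\cdot\rangle$ be a nondegenerate symmetric form defining $\cC_x$, and let $\langle M\cdot,\cdot\rangle$ be an alternating form killing these bivectors. Then every nonzero isotropic vector is an eigenvector of $M$. The isotropic cone is irreducible and spans $W_x$, so $M$ is a scalar, and therefore $M=0$.

Thus $\sW$ is integrable, and $W_x=T_xX$. If $\cC_x=\bP(T_xX)$, then $d=n+1$, so every rational curve through a general point has anticanonical degree at least $n+1$. This characterizes $\bP^n$ by \cite[Corollary 0.4]{CMS}. Otherwise $n\ge3$ and $\cC_x$ is a smooth quadric hypersurface in $\bP(T_xX)$. Among Fano manifolds with Picard number one, this characterizes $Q_n$ by \cite[Main Theorem]{Mok}.
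\end{proof}

\begin{proof}[Proof of Theorem B]
Let $H$ be a minimal dominating family, of anticanonical degree $d$, and suppose that $\deg(\cC_x)\ge3$ for general $x$. Then $\cC_x\neq\bP(T_xX)$, so $2\le d\le n$. We show that $(-K_X)^n<2n^n$.

Fix $m\ge1$ and a general point $x$, and let the $g_k$ be as in Lemma \ref{lemma:average}. By Lemma \ref{lemma:free}, the initial form of a section of $-mK_X$ of order $k$ at $x$ belongs to $A(\cC_x,k,md)$. Lemma \ref{lemma:forms} gives
\begin{equation}\label{eq:count}
g_k\le\#\big\{a\in\bN^n\cap mR_{n,d}\ \big|\ |a|=k\big\}.
\end{equation}
Recall that $h^0(X,-mK_X)=(-K_X)^n\,m^n/n!+O(m^{n-1})$.

If $d=n$, then $R_{n,d}$ is a simplex of volume $\frac32\,n^n/n!$. Summing \eqref{eq:count} over $k$ and letting $m$ tend to infinity, we get $(-K_X)^n\le\frac32\,n^n$.

If $d\le n-1$, let $\tau>n$ be given by Proposition \ref{prop:integral}. By Lemma \ref{lemma:average} and \eqref{eq:count},
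$$(\tau-n)\,m\,h^0(X,-mK_X)\le\sum_kg_k\,(\tau m-k)\le\sum_{a\in\bN^n\cap mR_{n,d}}(\tau m-|a|)_+.$$
Divided by $m^{n+1}$, the right-hand side is a Riemann sum for the integral of $(\tau-|a|)_+$ over $R_{n,d}$. In the limit we obtain $(-K_X)^n\le I(\tau)<2n^n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H$ be a dominating family of rational curves on $X$ of smallest anticanonical degree. Theorem B gives $\deg(\cC_x)\le2$ for general $x$, and Proposition \ref{prop:degree_two} applies.
\end{proof}

\begin{cor}\label{cor:unconditional}
Let $X\not\simeq\bP^n$ be a Fano manifold of dimension $n$ and Picard number one. Assume that $n\le6$ or that $X$ has index one. Then $(-K_X)^n\le2n^n$, with equality only if $X\simeq Q_n$.
\end{cor}

\begin{proof}
The bundle $T_X$ is semistable by \cite{PW} if $n\le4$, by \cite{Hwa98} if $n\in\{5,6\}$, and by \cite{Rei} if the index is one. The result follows from Theorem A.
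\end{proof}

\end{document}
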